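\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\unp}{Unp}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tubes in the Heisenberg groups via saddle points]
{Tubular neighborhoods in the Heisenberg groups via saddle points}
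\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ritor\'e's theorem that a closed $C^k$ submanifold of
$\hh^n$, $k\ge2$, has positive reach away from its singular set, and that its
Carnot-Carath\'eodory distance function is $C^k$ up to the reach. The squared
distance between two points is the supremum of an explicit function of one real
variable. Nearest points are therefore saddle points of a finite-dimensional
problem, and the implicit function theorem finds them. The Hessian of the same
problem gives Steiner's formula in every $\hh^n$, in closed form in the
horizontal principal curvatures. Neither the theory of minimizing geodesics nor
Jacobi fields are used.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with two questions about a submanifold $S$ of the
sub-Riemannian Heisenberg group $\hh^n$: how regular the Carnot-Carath\'eodory
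distance $\delta$ to $S$ is, and what volume the tubes around $S$ have. In
Euclidean space the second question leads to the formulas of Steiner, Weyl
\cite{weyl} and Federer \cite{federer}. As for the first, the distance to a
$C^k$ submanifold, $k\ge2$, is $C^k$ near the submanifold and off it, by
Krantz and Parks \cite{kp} and Foote \cite{foote}. Dudek and Holly \cite{dh}
extended this to the interior of the set of points with a unique nearest point;
see also \cite{ls}.

For surfaces in $\hh^1$ the regularity of $\delta$ was studied by Arcozzi and
Ferrari \cite{af}, and a Steiner formula was found by Balogh et al.\
\cite{bffvw}. Hypersurfaces of some step two groups were treated in \cite{afm}.
Ritor\'e \cite{ritore} obtained positive reach and $C^k$ regularity in all
dimensions and codimensions, away from the singular set $S_0$ where $S$ is
tangent to the horizontal distribution. He also computed the volume of tubes
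around hypersurfaces by means of Jacobi fields. The closest later work is by
Bossio, Rizzi and Rossi \cite{brr}, who prove $C^k$ regularity near a
non-characteristic submanifold of any complete sub-Riemannian manifold, and
expand the volume of tubes in iterated divergences. Three-dimensional contact
manifolds are considered in \cite{bb}, and surfaces of $\hh^1$ with singular
points in \cite{bbr}. Both \cite{ritore} and \cite{brr} take a minimizing curve
issuing from $S$, describe it by Pontryagin's maximum principle and a
transversality condition, and then invert the normal exponential map.

Here we reprove the main results of \cite{ritore} from the identity
\begin{equation}\label{eq:dual}\tag{$*$}
d(0,(z,t))^2=\sup_{|\tau|<\pi}\big(\tau\cot\tau\,|z|^2+2\tau t\big).
\end{equation}
The distance was computed by Gaveau \cite{gaveau} and by Beals, Gaveau and
Greiner \cite{bgg}, and the form \eqref{eq:dual} is a case of the results of Li
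\cite{li}. Our contribution is its application to tubes. It turns $\delta^2$
into a min-max of a smooth function of finitely many variables, whose saddle
point is nondegenerate at $q\in S$ precisely when $q\notin S_0$. The method is
less general than that of \cite{brr}, but it needs neither the existence nor the
regularity of minimizing curves, and no variational formula. Apart from
calculus and the basic topological properties of $d$, the only tool is
Brouwer's invariance of domain, which serves to pass from small radii to the
reach.

The paper is arranged as follows. In section~\ref{sec:prelim} we fix the
notation and prove \eqref{eq:dual} by completing a square. In
section~\ref{sec:closed} we deduce that the distance to a closed set is $C^1$
on the open set where \cite[Lemma~3.7]{ritore} gives horizontal $C^1$
regularity. (Numbers refer to the arXiv version of \cite{ritore}.)

Section~\ref{sec:sub} contains the main result, Theorem~\ref{thm:main}, which is
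\cite[Theorem~4.2]{ritore}. Its local part, to which the arguments of
\cite{ritore} and \cite{brr} are addressed, is Lemma~\ref{lem:local}. The proof
consists of Lemma~\ref{lem:dual}(i) and one application of the implicit function
theorem. Two more lemmas carry the conclusion up to the reach. The results of
\cite{ritore} on $C^{1,1}$ hypersurfaces are not considered.

In section~\ref{sec:steiner} we show that the volume density of the tube around
a $C^2$ hypersurface is, up to an explicit factor, the determinant of the Hessian
computed in section~\ref{sec:sub}. This gives the Steiner formulas of
\cite[\S\,5]{ritore} for all $n$ at once and for all radii up to the reach. It
also evaluates the determinant that is left unexpanded there for $n\ge2$; see
\eqref{eq:closed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Heisenberg group}

Let $\ip{\cdot,\cdot}$ be the Euclidean scalar product of $\cc^n\times\rr$, and
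let $Jz=iz$. The group $\hh^n$ is $\cc^n\times\rr$ with the product
\[
(z,t)*(w,t')=(z+w,\,t+t'+\ip{z,Jw}).
\]
The form $\theta=dt+\ip{Jz,dz}$ is left-invariant, and $\hhh=\ker\theta$ is the
horizontal distribution. We identify every tangent space with $\cc^n\times\rr$
by left translation, so that a vector $u$ becomes $(u_h,\theta(u))$ with
$u_h=dz(u)$. We put $T=(0,1)$ and $JT=0$. Then $\ip{\cdot,\cdot}$ is the usual
left-invariant Riemannian metric, and its volume is the Lebesgue measure.
Componentwise differentiation of vector fields, denoted by $\nabla$, is the
pseudo-hermitian connection.

A Lipschitz curve $(z(s),t(s))$ is horizontal if $\dot t=-\ip{Jz,\dot z}$, and its
length is then $\int|\dot z|$. The Carnot-Carath\'eodory distance $d(p,q)$ is
the infimum of the lengths of the horizontal curves from $p$ to $q$. It is
left-invariant, it induces the Euclidean topology, and its closed balls are
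compact.

\subsection{A dual formula for the distance}

For $|\tau|<\pi$ and $p=(z,t)$ let
\[
c(\tau)=\tau\cot\tau,\qquad \phi(p,\tau)=c(\tau)|z|^2+2\tau t.
\]
Here and below, removable singularities are filled in. We have $c\le1$ and
$c''=-2(1-c)/\sin^2\tau<0$, and $c\to-\infty$ as $\tau\to\pm\pi$. Hence $c'$ is a
diffeomorphism of $(-\pi,\pi)$ onto $\rr$. For $(v,\tau)\in\cc^n\times\rr$ let
\[
\Exp(v,\tau)=\Big(\frac{\sin\tau}{\tau}\,e^{-i\tau}v,\
\frac{\tau-\sin\tau\cos\tau}{2\tau^2}\,|v|^2\Big).
\]
Differentiation shows that $s\mapsto\Exp(sv,s\tau)$ is horizontal, with velocity
$e^{-2i\tau s}v$. Since $c+i\tau=\tau e^{i\tau}/\sin\tau$ and
$c'=(\sin\tau\cos\tau-\tau)/\sin^2\tau$, for $|\tau|<\pi$ we have
\begin{equation}\label{eq:exp}
p=\Exp(v,\tau)\iff v=(c(\tau)+i\tau)z\ \text{ and }\ \phi_\tau(p,\tau)=0.
\end{equation}

\begin{lemma}\label{lem:dual}
Let $p=(z,t)\in\hh^n$.
\begin{enumerate}
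\item[(i)] $d(0,p)^2\ge\phi(p,\tau)$ for $|\tau|<\pi$, with equality if
$\phi_\tau(p,\tau)=0$.
\item[(ii)] $\Exp$ is an analytic diffeomorphism of $\{v\ne0,\ |\tau|<\pi\}$
onto $\{z\ne0\}$. On this domain $d(0,\Exp(v,\tau))=|v|$, and the Jacobian is
$(\sin\tau/\tau)^{2n}(1-c(\tau))|v|^2/\tau^2$.
\item[(iii)] $d(0,p)^2\le|z|^2+2\pi|t|$, with equality if $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the classical device of completing a square with a solution of a Riccati
equation. Let $(z(s),t(s))$, $0\le s\le1$, be a horizontal curve of constant
speed from $0$ to $p$. The function $\eta(s)=c(\tau s)/s$ satisfies
$\dot\eta=-\eta^2-\tau^2$, so
\[
\frac{d}{ds}\big(\eta|z|^2+2\tau t\big)
=|\dot z|^2-|\dot z-(\eta-i\tau)z|^2\le|\dot z|^2.
\]
As $z(s)=O(s)$, integration shows that $\phi(p,\tau)$ is at most the squared
length of the curve. If $\phi_\tau(p,\tau)=0$, then $p=\Exp(v,\tau)$ by
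\eqref{eq:exp}, and $\phi(p,\tau)=(c-\tau c')|z|^2=|v|^2$. This is the squared
length of $\Exp(sv,s\tau)$, $0\le s\le1$. We have proved (i) and the formula for
$d$ in (ii).

By \eqref{eq:exp}, $\Exp$ is the composition of $(v,\tau)\mapsto(z,\tau)$ and
$(z,\tau)\mapsto(z,-\frac12c'(\tau)|z|^2)$. For $v\neq0$ these are
diffeomorphisms, with Jacobians $(\sin\tau/\tau)^{2n}$ and $-\frac12c''|z|^2$.
This gives (ii). The inequality in (iii) holds for $z\ne0$ because $d(0,p)^2$ is
then a value of $\phi(p,\cdot)$, and for $z=0$ by continuity. Letting
$\tau\to\pm\pi$ in (i) gives the equality.
\end{proof}

We call $p,q$ \emph{aligned} if they have the same $z$-coordinate. On pairs that
are not aligned, $d$ is analytic by (ii), and so is
\[
L(p,q)=\Exp^{-1}(q^{-1}*p).
\]
For $p=(z,t)$ and $q=(w,t')$, the group law gives the identity
\begin{equation}\label{eq:key}
\tfrac12\phi(q^{-1}*p,\tau)=\tfrac12\phi(p,\tau)-\ip{\zeta(\tau),q}
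+\tfrac12c(\tau)|w|^2,\qquad
\zeta(\tau)=\big((c(\tau)+i\tau)z,\tau\big).
\end{equation}
If $z\neq0$ and $\tau$ is the critical point of $\phi(p,\cdot)$, then
$\zeta(\tau)=L(p,0)$. Differentiating \eqref{eq:key} at $q=0$ and translating, we
get
\begin{equation}\label{eq:grad}
\operatorname{grad}_q\tfrac12d(p,q)^2=-L(p,q)
\qquad\text{if $p,q$ are not aligned.}
\end{equation}

\subsection{The second fundamental form}\label{sub:sff}

Let $S$ be a $C^2$ submanifold and $W$ a vector normal to $S$ at $q$. Translate
$q$ to the origin, and parametrize $S$ near $0$ by a map $f$ defined on a ball
of $T_0S$, with $f(0)=0$ and $Df(0)=\mathrm{Id}$. We set
\[
\sigma_W(u,u')=-\ip{W,D^2f(0)(u,u')},\qquad u,u'\in T_qS.
\]

Suppose now that $S$ is a hypersurface with unit normal $N$. Where $N_h\ne0$, let
\[
\nu=\frac{N_h}{|N_h|},\quad \alpha=\frac{\ip{N,T}}{|N_h|},\quad
W=\nu+\alpha T,\quad Z=J\nu,\quad V=T-\alpha\nu.
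\]
Thus $W$ is normal, $Z$ lies in $TS\cap\hhh$, $V$ is tangent and orthogonal to
$TS\cap\hhh$, and $|V|=|W|=|N_h|^{-1}$. By the formula for $\theta$, the
derivative $\nabla_u$ of the tangent field $Df(u')$ at the origin is
$D^2f(0)(u,u')+\ip{Ju,u'}T$. Differentiating $\ip{W,Df(u')}=0$ we obtain, for
$\sigma=\sigma_W$,
\begin{equation}\label{eq:sigma}
\sigma(u,u')=\ip{\nabla_uW+\alpha Ju,u'},\qquad\text{and so}\qquad
\sigma(u,V)=u(\alpha)+\alpha^2\ip{Z,u}.
\end{equation}
The restriction of $\sigma$ to $TS\cap\hhh$ is the horizontal second fundamental
form of \cite[\S\,2]{ritore}, with the opposite sign. Let $A$ be the associated
symmetric operator and $\kappa_1,\dots,\kappa_{2n-1}$ its eigenvalues, the
horizontal principal curvatures. We write $H=\sum\kappa_i$ and
$|A|^2=\sum\kappa_i^2$; this is the sign of $H$ in \cite[\S\,5]{ritore}. Finally,
$g$ is the projection to $TS\cap\hhh$ of the gradient of $\alpha$, and
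$dP=|N_h|\,dS$ is the sub-Riemannian area element.

\section{The distance to a closed set}\label{sec:closed}

Let $E\subset\hh^n$ be closed and nonempty, and let $\delta=d(\cdot,E)$. Let
$\unp(E)$ be the set of points $p$ having a unique nearest point $\xi(p)$ in $E$.
The map $\xi$ is continuous, since closed balls are compact and a limit of
nearest points is a nearest point. For $q\in E$, $\reach(E,q)$ is the supremum
of the radii of the balls centered at $q$ and contained in $\unp(E)$. Its
infimum over $q\in K$ is $\reach(E,K)$.

As in \cite{ritore}, a point $q\in E$ is \emph{regular} if $\theta$ takes both
signs on the initial velocities of $C^1$ curves in $E$ issuing from $q$. The
other points form the singular set $E_0$. Let $\Omega$ be the interior of
$\{p\in\unp(E)\setminus E:\xi(p)\notin E_0\}$.

\begin{proposition}\label{prop:c1}
If $p\in\Omega$, then $p$ and $\xi(p)$ are not aligned. The function $\delta$ is
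$C^1$ in $\Omega$ and, with $D_1$ the differential in the first variable,
\begin{equation}\label{eq:danskin}
D\delta(p)=D_1d(p,\xi(p)).
\end{equation}
\end{proposition}

\begin{proof}
Suppose they are aligned, say $\xi(p)=0$ and $p=(0,t)$ with $t>0$; the case $t<0$
is symmetric. By Lemma~\ref{lem:dual}(iii), $\delta(p)^2=2\pi t$, while
$d(p,q)^2\le|w|^2+2\pi(t-t')$ for $q=(w,t')$ near $0$. Along a curve in $E$
leaving $0$ with $\theta>0$, this bound drops below $2\pi t$, a contradiction.

So $d$ is smooth near $(p,\xi(p))$, and Danskin's argument \cite{danskin}
applies. For $p'$ near $p$,
\[
d(p',\xi(p'))-d(p,\xi(p'))\le\delta(p')-\delta(p)\le d(p',\xi(p))-d(p,\xi(p)).
\]
Since $\xi$ is continuous, both bounds are $D_1d(p,\xi(p))(p'-p)+o(|p'-p|)$, and
the right side of \eqref{eq:danskin} is continuous.
\end{proof}

\section{Regularity of the distance to a submanifold}\label{sec:sub}

In this section $S$ is an embedded submanifold without boundary, closed as a
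subset of $\hh^n$, and the notation above refers to $E=S$. The singular set is
the closed set $S_0=\{q\in S:T_qS\subset\hhh_q\}$.

\begin{theorem}\label{thm:main}
Let $S\subset\hh^n$ be a closed submanifold of class $C^k$, $k\ge2$, and
dimension $1\le m\le2n$. If $K\subset S\setminus S_0$ is compact, then
$\reach(S,K)>0$, and $\delta$ is of class $C^k$ in an open set containing
\[
\{p\in\xi^{-1}(K):0<\delta(p)<\reach(S,K)\}.
\]
\end{theorem}

We begin with the statement near $S$.

\begin{lemma}\label{lem:local}
Every $q\in S\setminus S_0$ has a neighborhood contained in $\unp(S)$ on which
$\delta^2$ is $C^k$. Moreover, $\xi(q*\Exp\zeta)=q$ for every small enough vector
$\zeta$ normal to $S$ at $q$.
\end{lemma}

\begin{proof}
Assume $q=0$, and let $f:B\to S$ be a $C^k$ parametrization as in
\S\ref{sub:sff}. The function $\phi(f(x)^{-1}*p,\tau)$ need not be convex in $x$.
As in the augmented Lagrangian method \cite{hestenes}, we remedy this by shifting
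the multiplier. For small $p,x,\beta$, define the $C^k$ function
\[
G(p,x,\beta)=\phi\big((z,t),\,\beta+t\big),\qquad\text{where }(z,t)=f(x)^{-1}*p.
\]
Since $c(\tau)=1+O(\tau^2)$ and $f(x)^{-1}=-x+O(|x|^2)$,
\[
G(0,x,\beta)=|x_h|^2+2\theta(x)^2-2\beta\,\theta(x)+o(|x|^2+\beta^2).
\]
At the origin, then, $G_x=G_\beta=0$, $G_{xx}>0$ and $G_{\beta\beta}=0$. Also
$G_{x\beta}\ne0$, because $q\notin S_0$. Hence the Hessian in $(x,\beta)$ has
determinant $-\det(G_{xx})\,G_{\beta x}G_{xx}^{-1}G_{x\beta}\neq0$. By the implicit
function theorem, $G(p,\cdot,\cdot)$ has a critical point $(x(p),\beta(p))$ of
class $C^{k-1}$ in $p$, defined near $p=0$ and vanishing there.

Shrink the ball $B$, and choose neighborhoods $O\subset\hh^n$ and $I\subset\rr$ of
$0$, so that $G_{xx}>0$ on $O\times B\times I$. Then shrink $O$ so that its points
are strictly closer to $0$ than to $S\setminus f(B)$. Let $p\in O$, and let
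$(x,\beta)\in B\times I$ be any critical point of $G(p,\cdot,\cdot)$. For $x'\ne x$
in $B$, Lemma~\ref{lem:dual}(i) and strict convexity give
\[
d(p,f(x'))^2\ge G(p,x',\beta)>G(p,x,\beta)=d(p,f(x))^2,
\]
the last equality because $G_\beta=\phi_\tau=0$. Thus $f(x)$ is the only point of
$S$ nearest to $p$.

It follows that a neighborhood of $0$ lies in $\unp(S)$, and that
$\delta(p)^2=G(p,x(p),\beta(p))$ there. As $G_x=G_\beta=0$, the differential of
$\delta^2$ is $G_p(p,x(p),\beta(p))$. This is $C^{k-1}$, so $\delta^2$ is $C^k$.

Finally, let $p=(z,t)=\Exp\zeta$ with $\zeta=(v,\tau)$ small and normal. By
\eqref{eq:exp} and \eqref{eq:key}, $(0,\tau)$ is a critical point of
$(x,\tau')\mapsto\phi(f(x)^{-1}*p,\tau')$. So $(0,\tau-t)$ is a critical point of
$G(p,\cdot,\cdot)$, and $\xi(p)=0$.
\end{proof}

To go further we need the Hessian of the distance along $S$. Fix
$q\in S\setminus S_0$ and a vector $W=\nu+\alpha T$ normal to $S$ at $q$, with
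$\nu$ horizontal and unitary. Let $p_s=q*\Exp(sW)$, a horizontal curve of unit
speed. For $s>0$ with $|\alpha s|<\pi$, consider the functions
\begin{equation}\label{eq:rhm}
\rho=\frac{\sin\alpha s}{\alpha},\qquad h=\alpha\cot\alpha s,\qquad
\mu=\frac{1-sh}{\alpha^2}>0.
\end{equation}
For $\alpha=0$ they equal $s$, $1/s$ and $s^2/3$.

\begin{lemma}\label{lem:hess}
If $s>0$ and $|\alpha s|<\pi$, then $q$ is a critical point of $d(p_s,\cdot)|_S$,
with value $s$ and Hessian
\begin{equation}\label{eq:Q}
Q_s(u)=\sigma_W(u,u)+h|u_h|^2+\frac{s}{\mu}\ip{J\nu+hT,u}^2,\qquad u\in T_qS.
\end{equation}
\end{lemma}

\begin{proof}
Assume $q=0$ and write $p_s=(z,t)$. The first assertion follows from
\eqref{eq:grad} and Lemma~\ref{lem:dual}(ii). Let
$F(x,\tau)=\frac12\phi(f(x)^{-1}*p_s,\tau)$. The function $\frac12d(p_s,f(x))^2$ is
the value of $F$ at the solution $\tau$ of $F_\tau=0$. Its Hessian at $0$ is
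therefore $F_{xx}-F_{x\tau}^2/F_{\tau\tau}$, evaluated at $x=0$, $\tau=\alpha s$.
At this point $\zeta=sW$, $c=sh$ and $|z|=\rho$, so \eqref{eq:key} gives
\[
F_{xx}(u,u)=s\,\sigma_W(u,u)+sh|u_h|^2,\qquad F_{x\tau}(u)=-\ip{\zeta',u},\qquad
F_{\tau\tau}=\tfrac12c''\rho^2=-\mu.
\]
The logarithmic derivative of $c+i\tau=\tau e^{i\tau}/\sin\tau$ is $\ell+i$, where
$\ell=(1-c)/\tau$. Hence $\zeta'=(\ell+i)s\nu+T=s(\ell W+J\nu+hT)$. Since
$\ip{W,u}=0$, the Hessian of $\frac12d(p_s,\cdot)^2|_S$ is $sQ_s$.
\end{proof}

The next lemma follows the Euclidean argument of Dudek and Holly \cite{dh}. It
uses invariance of domain: a continuous injection between manifolds of the same
dimension, without boundary, is open \cite[Theorem~2B.3]{hatcher}.

\begin{lemma}\label{lem:reach}
If $0<s<\reach(S,q)$, then $|\alpha s|<\pi$, $\xi(p_s)=q$, $\delta(p_s)=s$, and
$Q_s$ is positive definite.
\end{lemma}

\begin{proof}
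Let $R=\reach(S,q)$. Since $\xi$ is continuous and $S_0$ is closed,
\begin{equation}\label{eq:omega}
0<\delta(p)=d(p,q)<R\quad\Longrightarrow\quad p\in\Omega,\ \ \xi(p)=q.
\end{equation}
By Proposition~\ref{prop:c1} and \eqref{eq:grad},
$\Lambda(p)=(\xi(p),L(p,\xi(p)))$ is a continuous map from $\Omega$ to the normal
bundle of $S$, a manifold of dimension $2n+1$. It is injective, because
$p=\xi(p)*\Exp L(p,\xi(p))$. So $\Lambda(\Omega)$ is open, and so is
\[
\Sigma=\{s\in(0,R):(q,sW)\in\Lambda(\Omega)\}.
\]
The first three assertions hold for $s\in\Sigma$, and $\Sigma$ contains all small
$s$ by Lemma~\ref{lem:local} and \eqref{eq:omega}. If $s\in(0,R)$ is a limit of
points of $\Sigma$, then $\delta(p_s)=d(p_s,q)=s$. Hence $p_s\in\Omega$ by
\eqref{eq:omega}, and $\Lambda(p_s)=(q,sW)$ by continuity. Thus $\Sigma=(0,R)$.

Fix $u\ne0$ in $T_qS$. On $(0,R)$ the function $Q_s(u)$ is nonnegative, since $q$
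is nearest to $p_s$. It is nonincreasing: for $s<s'$ we have
$d(p_s,\cdot)\ge d(p_{s'},\cdot)-(s'-s)$, with equality at $q$. By \eqref{eq:Q} it
is analytic in $s$, and it tends to $+\infty$ as $s\to0$, through the second term
if $u_h\ne0$ and through the third if $u_h=0$. So it is strictly decreasing, and
hence positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:local} and compactness give $\reach(S,K)>0$. Let $\xi(p)=q\in K$
and $0<s=\delta(p)<\reach(S,K)$. Then $p\in\Omega$ by \eqref{eq:omega}, so $p=p_s$
for the normal vector $W=L(p,q)/s$. By Lemma~\ref{lem:reach}, $q$ is a
nondegenerate critical point of the $C^k$ function $d(p,\cdot)|_S$. By the
implicit function theorem, for $p'$ near $p$ the function $d(p',\cdot)|_S$ has a
unique critical point near $q$, of class $C^{k-1}$ in $p'$. This point is
$\xi(p')$, because $\xi$ is continuous. Now \eqref{eq:danskin} shows that $D\delta$
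is $C^{k-1}$ near $p$.
\end{proof}

\section{Steiner's formula}\label{sec:steiner}

Let $E$ be a closed region with $C^2$ boundary $S$, and let $U$ be an open subset
of $S$ whose closure is a compact subset of $S\setminus S_0$. We use the notation
of \S\ref{sub:sff} for the outer normal $N$, and the functions \eqref{eq:rhm}. A
point outside $E$ has the same nearest points in $E$ and in $S$. Let
\[
U_r=\{p\in\unp(S)\setminus E:\xi(p)\in U,\ \delta(p)<r\}.
\]

\begin{theorem}\label{thm:steiner}
For $n\ge1$ and $0<r\le\reach(S,\overline U)$,
\[
|U_r|=\int_U\int_0^r j\,ds\,dP,\qquad j=\rho^{2n}\mu\det M,
\]
where $M$ is the symmetric matrix of order $2n$ given by
\begin{equation}\label{eq:M}
M=\begin{pmatrix}
hI+A+\dfrac{s}{\mu}ZZ^{\top} & g+\dfrac{1}{\mu}Z\\[2.5mm]
g^{\top}+\dfrac{1}{\mu}Z^{\top} & V(\alpha)+\dfrac{h}{\mu}
\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Psi(q,s)=q*\Exp(sW(q))$. By Lemma~\ref{lem:reach} applied to $\pm W$, for
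$q\in U$ and $|s|<r$ the point $\Psi(q,s)$ projects to $q$ and lies at distance
$|s|$ from $S$. The curve $\Psi(q,\cdot)$ crosses $S$ with velocity $\nu$, so it is
outside $E$ exactly for $s>0$. Conversely, if $p\in U_r$, then $p\in\Omega$ and
$L(p,\xi(p))=\pm\delta(p)W$. Thus $\Psi$ is a $C^1$ bijection from $U\times(0,r)$
onto $U_r$.

We compute its Jacobian as a quotient of determinants of second derivatives of
$d^2$, as is done in optimal transport \cite{cms}. Differentiate the identity
$L(\Psi(q,s),q)=sW(q)$. With $p=\Psi(q,s)$ held fixed on the right, this gives
\[
D_1L\,(\partial_s\Psi)=W,\qquad
D_1L\,(D_q\Psi(u))=\nabla_u\big(sW-L(p,\cdot)\big).
\]
The field $sW-L(p,\cdot)$ on $S$ vanishes at $q$. By \eqref{eq:grad}, its tangential
part is the gradient of $\frac12d(p,\cdot)^2|_S$. So the tangential part of its
derivative at $q$ is $sQ_s$. In orthonormal bases adapted to $T_qS$, the map
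$D_1L\circ D\Psi$ is therefore block triangular, with diagonal blocks $sQ_s$ and
$|W|$. By Lemma~\ref{lem:dual}(ii), $|\det D_1L|^{-1}=(\rho/s)^{2n}\mu$. Hence
\[
|\det D\Psi|=\rho^{2n}\mu\,|W|\det Q_s>0.
\]

It remains to write out $Q_s$. For $u=x+yV$ with $x\in T_qS\cap\hhh_q$, formulas
\eqref{eq:sigma} and \eqref{eq:Q} give
\[
Q_s(u)=\ip{Ax,x}+2y\ip{g+\alpha^2Z,x}+V(\alpha)y^2+h(|x|^2+\alpha^2y^2)
+\frac s\mu\big(\ip{Z,x}+hy\big)^2.
\]
Since $\alpha^2\mu+sh=1$, the matrix of this form in the variables $(x,y)$ is $M$.
As $|V|=|W|=|N_h|^{-1}$, we get $|W|\det Q_s=|N_h|\det M$. So
$|\det D\Psi|=|N_h|\,j$, and the change of variables formula ends the proof.
\end{proof}

\subsection{The first Heisenberg group}

Put $\lambda=2\alpha$ and
\begin{gather*}
f_0=\cos\lambda s,\qquad f_1=\frac{\sin\lambda s}{\lambda},\qquad
f_2=\frac{1-\cos\lambda s}{\lambda^2},\\
f_3=\frac{\sin\lambda s-\lambda s\cos\lambda s}{\lambda^3},\qquad
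f_4=\frac{2-2\cos\lambda s-\lambda s\sin\lambda s}{\lambda^4}.
\end{gather*}

\begin{corollary}
For $n=1$,
\begin{equation}\label{eq:h1}
j=f_0+Hf_1-4Z(\alpha)f_2+4V(\alpha)f_3+4\big(HV(\alpha)-Z(\alpha)^2\big)f_4.
\end{equation}
\end{corollary}

\begin{proof}
Expanding the $2\times2$ determinant and using $\alpha^2\mu+sh=1$,
\[
\mu\det M=(h^2-\alpha^2)+hH-2Z(\alpha)+(s+h\mu)V(\alpha)
+\mu\big(HV(\alpha)-Z(\alpha)^2\big).
\]
By the double angle formulas, $\rho^2(h^2-\alpha^2)=f_0$, $\rho^2h=f_1$,
$\rho^2=2f_2$, $\rho^2(s+h\mu)=4f_3$ and $\rho^2\mu=4f_4$.
\end{proof}

This is \cite[Theorem~5.2]{ritore}, whose frame is $e_1=Z$, $e_2=-|N_h|V$.

\subsection{Arbitrary dimension}

For $x,x'\in TS\cap\hhh$, with coordinates $x_i,x_i'$ in an orthonormal basis of
principal directions, let $b(x,x')=\sum_i x_ix_i'/(h+\kappa_i)$.

\begin{corollary}
The density $j$ is a polynomial in $V(\alpha)$ and the entries of $A$, $g$, $Z$,
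with coefficients analytic in $(\alpha,s)$ for $|\alpha s|<\pi$. Wherever no
$h+\kappa_i$ vanishes,
\begin{multline}\label{eq:closed}
j=\rho\prod_{i=1}^{2n-1}(\cos\alpha s+\kappa_i\rho)\,
\Big[\frac{(1-s\,b(Z,g))^2}{s}\\
+\big(\mu+s\,b(Z,Z)\big)\Big(V(\alpha)-\frac{\alpha^2}{s}-b(g,g)\Big)\Big].
\end{multline}
In particular, as $r\to0$,
\begin{multline}\label{eq:taylor}
|U_r|=r\int_U dP+\frac{r^2}{2}\int_UH\,dP\\
-\frac{r^3}{6}\int_U\big(4Z(\alpha)+(2n+2)\alpha^2+|A|^2-H^2\big)\,dP+O(r^4).
\end{multline}
\end{corollary}

\begin{proof}
The Schur complement of the last diagonal entry of
\[
\widehat M=\begin{pmatrix}
hI+A & g & sZ\\
g^\top & V(\alpha)-\alpha^2/s & 1\\
sZ^\top & 1 & -s\mu
\end{pmatrix}
\]
is $M$, so $j=-\rho^{2n}\det\widehat M/s$. Multiply the first $2n-1$ rows by $\rho$,
the next row by $s$, and the last column by $1/s$. All entries become analytic,
and the remaining factor is $-\rho/s$. This proves the first assertion. Taking
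instead the Schur complement of $hI+A$ in $\widehat M$ gives \eqref{eq:closed}.

Uniformly on $\overline U$ we have $b(x,x')=s\ip{x,x'}+O(s^2)$,
$\mu=s^2/3+O(s^4)$ and $\rho=s-\alpha^2s^3/6+O(s^5)$. Hence $\rho$ times the
bracket in \eqref{eq:closed}, and the product over $i$, are respectively
\[
1-\big(2Z(\alpha)+\tfrac32\alpha^2\big)s^2\qquad\text{and}\qquad
1+Hs+\tfrac12\big(H^2-|A|^2-(2n-1)\alpha^2\big)s^2
\]
up to $O(s^3)$. Multiplying and integrating gives \eqref{eq:taylor}.
\end{proof}

\begin{remark}
The matrix $B$ of \cite[Theorem~5.4]{ritore} lists the components of $D_q\Psi$
orthogonal to the unit vector $\partial_s\Psi$. Thus $|\det B|=|N_h|\,j$, and
\eqref{eq:closed} evaluates that determinant. Formula \eqref{eq:taylor} is
\cite[Theorem~5.5]{ritore}. The remainder written $o(r^4)$ there has to be read
as $O(r^4)$: for $E=\{|z|\le1\}$ one has $j=(1+s)^{2n-1}$, which contains a cubic
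term when $n\ge2$.
\end{remark}

\begin{remark}
If $AZ=\kappa_1Z$ and $g$ is a multiple of $Z$, then $M$ is block diagonal. In this
case $j$ is $\prod_{i\ge2}(\cos\alpha s+\kappa_i\rho)$ times the right side of
\eqref{eq:h1}, with $H$ replaced by $\kappa_1$. Umbilic hypersurfaces satisfy both
conditions, by \cite[Proposition~4.2]{cchy}, and this gives the density in
\cite[Theorem~5.6]{ritore}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{af} N.~Arcozzi and F.~Ferrari, Metric normal and distance function in
the Heisenberg group, \emph{Math. Z.} 256 (2007), 661--684.

\bibitem{afm} N.~Arcozzi, F.~Ferrari and F.~Montefalcone, Regularity of the
distance function to smooth hypersurfaces in some two-step Carnot groups,
\emph{Ann. Acad. Sci. Fenn. Math.} 42 (2017), 339--356.

\bibitem{bffvw} Z.~M. Balogh, F.~Ferrari, B.~Franchi, E.~Vecchi and K.~Wildrick,
Steiner's formula in the Heisenberg group, \emph{Nonlinear Anal.} 126 (2015),
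201--217.

\bibitem{bbr} D.~Barilari, E.~Bellini and T.~Rossi, Curvature distributions and
the Steiner formula for characteristic surfaces in the Heisenberg group,
arXiv:2610.26706.

\bibitem{bb} D.~Barilari and T.~Bossio, Steiner and tube formulae in 3D contact
sub-Riemannian geometry, arXiv:2302.01256.

\bibitem{bgg} R.~Beals, B.~Gaveau and P.~C. Greiner, Hamilton-Jacobi theory and
the heat kernel on Heisenberg groups, \emph{J. Math. Pures Appl.} 79 (2000),
633--689.

\bibitem{brr} T.~Bossio, L.~Rizzi and T.~Rossi, Tubes in sub-Riemannian geometry
and a Weyl's invariance result for curves in the Heisenberg groups,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, to appear; arXiv:2408.16838.

\bibitem{cchy} J.-H. Cheng, H.-L. Chiu, J.-F. Hwang and P.~Yang, Umbilicity and
characterization of Pansu spheres in the Heisenberg group, \emph{J. Reine Angew.
Math.} 738 (2018), 203--235.

\bibitem{cms} D.~Cordero-Erausquin, R.~J. McCann and M.~Schmuckenschl\"ager, A
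Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb,
\emph{Invent. Math.} 146 (2001), 219--257.

\bibitem{danskin} J.~M. Danskin, The theory of max-min, with applications,
\emph{SIAM J. Appl. Math.} 14 (1966), 641--664.

\bibitem{dh} E.~Dudek and K.~Holly, Nonlinear orthogonal projection,
\emph{Ann. Polon. Math.} 59 (1994), 1--31.

\bibitem{federer} H.~Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.}
93 (1959), 418--491.

\bibitem{foote} R.~L. Foote, Regularity of the distance function, \emph{Proc.
Amer. Math. Soc.} 92 (1984), 153--155.

\bibitem{gaveau} B.~Gaveau, Principe de moindre action, propagation de la chaleur
et estim\'ees sous elliptiques sur certains groupes nilpotents, \emph{Acta Math.}
139 (1977), 95--153.

\bibitem{hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University
Press, 2002.

\bibitem{hestenes} M.~R. Hestenes, Multiplier and gradient methods, \emph{J.
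Optim. Theory Appl.} 4 (1969), 303--320.

\bibitem{kp} S.~G. Krantz and H.~R. Parks, Distance to $C^k$ hypersurfaces,
\emph{J. Differential Equations} 40 (1981), 116--120.

\bibitem{ls} G.~Leobacher and A.~Steinicke, Existence, uniqueness and regularity
of the projection onto differentiable manifolds, arXiv:1811.10578.

\bibitem{li} H.-Q. Li, The Carnot-Carath\'eodory distance on $2$-step groups,
arXiv:2112.07822.

\bibitem{ritore} M.~Ritor\'e, Tubular neighborhoods in the sub-Riemannian
Heisenberg groups, \emph{Adv. Calc. Var.} 14 (2021), 1--36; arXiv:1703.01592.

\bibitem{weyl} H.~Weyl, On the volume of tubes, \emph{Amer. J. Math.} 61 (1939),
461--472.

\end{thebibliography}

\end{document}
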